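# A short construction of Markov towers with exponential tails for interval maps with critical points and singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Díaz-Ordaz, Holland and Luzzatto proved that a class of interval maps with critical points and singularities admits a full-branch induced Markov map with exponential return time tails. We give a short, self-contained proof. A compactness argument produces a uniformly expanding induced map, and one linear inequality gives the tail estimate. Their hypothesis of uniform expansion away from the critical set is used only to show that the derivative is unbounded along every orbit avoiding that set.

## 1. Introduction

### 1.1 Setting and theorem

Let $J$ be a compact interval, $\mathcal C\subset\operatorname{int}J$ a finite set, and $f:J\setminus\mathcal C\to J$ a $C^2$ map with $f'\neq0$. Write $d(x)=\operatorname{dist}(x,\mathcal C)$, and $|E|$ for the Lebesgue measure of a set $E$. We write $u\lesssim v$ if $u/v$ is bounded above by a constant, and $u\asymp v$ if $u\lesssim v\lesssim u$.

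Each point of $\mathcal C$ counts as two one-sided points. We assume that each one-sided point $c$ has a limit value $c_1=f(c)$ and an order $\ell_c>0$ such that, for $x$ near $c$ on its side,

$$|f(x)-c_1|\asymp|x-c|^{\ell_c},\qquad |f'(x)|\asymp|x-c|^{\ell_c-1},\qquad |f''(x)|\lesssim|x-c|^{\ell_c-2}.\tag{1}$$

Call $c$ *critical* if $\ell_c\ge1$ and *singular* if $\ell_c<1$. Let $\ell=\max\{1,\max_c\ell_c\}$, $c_k=f^{k-1}(c_1)$ and $\Delta=\{x:d(x)\le\delta\}$. The hypotheses of [DHL], with positive constants $\kappa,\lambda,\Lambda,\alpha,\delta$, are the following.

**(H1)** If $n\ge1$ and $x,fx,\dots,f^{n-1}x\notin\Delta$, then $|(f^n)'(x)|\ge\kappa\delta e^{\lambda n}$. If moreover $x\in f(\Delta)$ or $f^nx\in\Delta$, then $|(f^n)'(x)|\ge\kappa e^{\lambda n}$.

**(H2)** For every critical $c$ and $k\ge1$, we have $d(c_k)\ge\delta e^{-\alpha k}$ and $|(f^k)'(c_1)|\ge e^{\Lambda k}$.

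**(H3)** There is $c^*\in\mathcal C$ whose preimages are dense in an $f$-invariant union of intervals $\hat J\subset J$ and include no other point of $\mathcal C$.

We say that an open interval $\Delta^*$ *carries an exponential tower* if there are a countable partition $\mathcal Q$ of $\Delta^*$ (mod 0) into intervals, integers $T=T(Q)\ge1$, and constants $C,\gamma>0$ such that, for all $Q\in\mathcal Q$ and $x,y\in Q$:

- **(a)** $f^T:Q\to\Delta^*$ is a $C^2$ diffeomorphism;
- **(b)** $\left|\dfrac{(f^T)'(x)}{(f^T)'(y)}-1\right|\le C|f^Tx-f^Ty|$;
- **(c)** $|\{T>n\}|<Ce^{-\gamma n}$ for all $n\ge0$;
- **(d)** $|(f^T)'(x)|\ge2$, and $|f^nx-f^ny|\le C|f^Tx-f^Ty|$ for $0\le n\le T$.

**Theorem 1** (Díaz-Ordaz, Holland, Luzzatto). *Given $f$ and $\kappa,\lambda,\Lambda>0$, there are $\alpha_0,\delta_0>0$ with the following property. If $f$ satisfies (H1)–(H3) with some $\alpha\le\alpha_0$ and $\delta\le\delta_0$, then every sufficiently small one-sided neighbourhood $\Delta^*$ of $c^*$ lies in $\hat J$ and carries an exponential tower.*

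Items (a)–(c) are the conclusion of [DHL, Theorem 1], and (d) consists of the two supplementary properties stated after it. These are the properties from which [DHL] derive their statistical results, using [Y2]. The smallness condition on $\delta$ is made explicit in Section 2.

### 1.2 Previous work

For smooth multimodal maps with critical points of equal order, such towers were constructed in [BLS]. In the present setting, the only proof I know is that of [DHL], whose construction is used again in [AGL]. It classifies iterates as free or bound, and returns as essential or inessential. It proves distortion bounds by grouping returns of equal depth. It then estimates escape times by counting sequences of depths, and return times by counting sequences of escapes.

Araújo, Luzzatto and Viana [ALV] induce a wider class of maps to expanding maps of Rychlik's type [R]. Luzzatto and Melbourne [LM] use these to prove limit theorems and exponential mixing. Those induced maps have neither a Markov partition nor uniformly bounded distortion, so they do not give Theorem 1.

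Eslami [E] constructs towers with exponential tails for maps that are already uniformly expanding with bounded distortion. His proof uses standard families, a growth lemma, and an intermediate Gibbs–Markov map with finitely many images.

### 1.3 What is new

We deduce Theorem 1 from the following statement, in which $\Delta$ does not appear.

**Theorem 2.** *Assume (H3) and the following two conditions.*

**(CE)** *There are $b,\Lambda>0$ and $0<\alpha<\Lambda/\ell$ such that $d(c_k)\ge be^{-\alpha k}$ and $|(f^k)'(c_1)|\ge be^{\Lambda k}$ for every critical $c$ and $k\ge1$.*

**(U)** *If the orbit of $x$ never meets $\mathcal C$, then $\sup_n|(f^n)'(x)|=\infty$.*

*Then every sufficiently small one-sided neighbourhood $\Delta^*$ of $c^*$ lies in $\hat J$ and carries an exponential tower.*

Two steps account for the simplification.

1. **Compactness replaces the analysis of returns** (Section 3). Near a point whose orbit avoids $\mathcal C$, condition (U) gives expansion. Near a point whose orbit hits $\mathcal C$, one binding period does. Finitely many such neighbourhoods cover $J$.
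2. **One inequality replaces both counting arguments** (Section 5). Let $M_k$ be the measure of the set that has not returned after $k$ steps, and $Z_k$ the sum of the inverse derivatives over its pieces. We show that $Z_{k+1}\le\frac12Z_k+H(M_k-M_{k+1})$ for a constant $H$. Since $M_k\le|J|Z_k$, both decay exponentially.

The proof uses only calculus and compactness, and relies on no cited result. It does borrow ideas. Binding is due to Benedicks and Carleson [BC], and we use a summable threshold as in [BLS]. Passing through a non-Markov expanding map follows [ALV]. The polynomial strips are the homogeneity strips of billiard theory [BSC], and (7) and $Z_k$ are modelled on Chernov's growth estimates [Ch]. Removing a returning piece from each long interval is the scheme of [Y1, BLS, DHL, E].

### 1.4 Notation

We call $f^n$ *regular* on an interval $I$ if $I,fI,\dots,f^{n-1}I$ avoid $\mathcal C$. In that case $f^n|_I$ is a $C^2$ diffeomorphism onto an interval. Put $Nh=h''/h'=(\log|h'|)'$. By the chain rule and (1),

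$$N(h_2\circ h_1)=(Nh_2\circ h_1)\,h_1'+Nh_1,\qquad\qquad |Nf|\lesssim 1/d\ \text{ on }J\setminus\mathcal C.\tag{2}$$

## 2. Expansion near $\mathcal C$

**Lemma 3.** *Assume (CE). There are $\theta,\rho_0>0$ with the following property. Let $c$ be a one-sided point, let $0<\rho\le\rho_0$, and let $R=\{x:\rho/2\le|x-c|\le\rho\}$, taken on the side of $c$. Then there is an integer $1\le p\lesssim\log(1/\rho)$ such that $f^p$ is regular on $R$ and, on $R$,*

$$|(f^p)'|\ge\rho^{-\theta},\qquad\qquad |Nf^j|\lesssim1/\rho\quad(0\le j\le p).$$

*The implied constants do not depend on $\rho$ or $j$.*

*Proof.* If $c$ is singular, take $p=1$ and any $\theta<1-\ell_c$, and use (1).

Let $c$ be critical. Put $U=\{x:0<|x-c|\le\rho\}$, on the side of $c$, and $U_j=f^jU$. Let $p\ge1$ be the first index with

$$|U_p|>\frac{d(c_p)}{2p^2},$$

and $p=\infty$ if there is none. For $1\le j<p$ we see inductively that $U_j$ is an interval with endpoint $c_j$, and that $d\ge d(c_j)/2\ge j^2|U_j|$ on $\overline{U_j}$. So $\overline{U_j}$ avoids $\mathcal C$, and by (2),

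$$|Nf|\lesssim\frac1{j^2|U_j|}\quad\text{on }\overline{U_j}\qquad(1\le j<p).\tag{3}$$

Thus the oscillation of $\log|f'|$ on $\overline{U_j}$ is $\lesssim j^{-2}$, which is summable. By the mean value theorem, for every finite $1\le j\le p$,

$$|(f^{j-1})'|\asymp\frac{|U_j|}{|U_1|}\asymp\frac{|U_j|}{\rho^{\ell_c}}\quad\text{on }\overline{U_1}.\tag{4}$$

Evaluate this at $c_1$. By (CE) and $|U_j|\le|J|$ we get $e^{\Lambda j}\lesssim\rho^{-\ell}$. Hence $p$ is finite, $e^{\Lambda p}\lesssim\rho^{-\ell}$, and $p\lesssim\log(1/\rho)$.

On $R$ we have $|f'|\asymp\rho^{\ell_c-1}$, so (4) gives $|(f^j)'|\asymp|U_j|/\rho$ for $1\le j\le p$. In particular,

$$|(f^p)'|\gtrsim\frac{e^{-\alpha p}}{p^2\rho}\gtrsim\frac{\rho^{-(1-\alpha\ell/\Lambda)}}{\log^2(1/\rho)}.$$

This gives $|(f^p)'|\ge\rho^{-\theta}$ if $\theta<1-\alpha\ell/\Lambda$ and $\rho$ is small. Finally, by (2) and (3), on $R$ and for $j\le p$,

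$$|Nf^j|\le\sum_{i=0}^{j-1}|Nf\circ f^i|\,|(f^i)'|\lesssim\frac1\rho+\sum_{i=1}^{j-1}\frac1{i^2|U_i|}\cdot\frac{|U_i|}{\rho}\lesssim\frac1\rho.$$

There are finitely many $c$, so $\theta$ and $\rho_0$ can be chosen to work for all of them. ∎

**Theorem 2 implies Theorem 1.** We may assume $\kappa\le1$. Put $\alpha_0=\Lambda/(2\ell)$. If (H2) holds for some $\delta$ and some $\alpha\le\alpha_0$, then (CE) holds with exponents $\Lambda$ and $\alpha_0$. Take the largest admissible $b\le1$ in (CE), which is determined by $f$ and $\Lambda$. Let $\theta,\rho_0$ be given by Lemma 3, and put $\delta_0=\min\{\rho_0,(\kappa/2)^{1/\theta}\}$. For $\delta\le\delta_0$, Lemma 3 with $\rho=d(x)$ shows that

$$\text{for every }x\in\Delta\setminus\mathcal C\text{ there is }p\ge1\text{ with }|(f^p)'(x)|\ge2/\kappa.\tag{5}$$

Suppose that the orbit of $x$ avoids $\mathcal C$. We claim that $|(f^n)'(x)|\ge2$ for some $n$. If the orbit never enters $\Delta$, this follows from the first part of (H1). Otherwise the derivative at the first entry time, which may be $0$, is at least $\kappa$, and (5) proves the claim. Applying the claim again to $f^nx$, and so on, gives (U). ∎

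**Remark (the smallness of $\delta$).** In [DHL], $\alpha$ and $\delta$ are taken sufficiently small in relation to $\Lambda,\lambda,\kappa$, and the dependence on $f$ is left implicit. Some such dependence is unavoidable. The map $1-2\sqrt{|x|}$ of $[-1,1]$, rescaled to $[-\delta,\delta]$, satisfies (H3), and satisfies (H1) and (H2) vacuously. Its neutral fixed point rules out (c) for small $\Delta^*$.

Our $\delta_0$ depends on $f$ through (1), (2) and the constant $b$. Its only role is to ensure (5). This is a weak form of the estimate that [DHL, Lemma 2] arranges by taking $\delta$ small, and on which the rest of that proof depends. That argument also needs the recurrence constant to be fixed before $\delta$ is chosen: as printed, it drops a factor $\delta$ between the bounds for $(f^p)'(x_1)$ and $(f^{p+1})'(x)$.

The rest of the paper proves Theorem 2.

## 3. An expanding map, by compactness

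Put $m=3/\theta$ and $\beta=1/(m+1)\in(0,1)$.

**Lemma 4.** *There are a partition $\mathcal P$ of $J$, up to a countable set, into open intervals $P$, integers $\tau(P)\ge1$ with $f^{\tau(P)}$ regular on $P$, and constants $A,\sigma>0$ such that:*

- **(P1)** $w(P):=\sup_P1/|(f^{\tau(P)})'|\le1/8$;
- **(P2)** $|Nf^j|\le A|P|^{\beta-1}$ *on $P$, for* $0\le j\le\tau(P)$;
- **(P3)** $S:=\sum_{P\in\mathcal P}w(P)e^{\sigma\tau(P)}<\infty$.

*Proof.* It suffices to construct such a partition on some interval neighbourhood in $J$ of each $x\in J$. Indeed, finitely many of these neighbourhoods cover $J$. Their endpoints cut $J$ into finitely many intervals, each inside one neighbourhood, and on each we restrict the corresponding partition. Properties (P1)–(P3) survive replacing each $P$ by a subinterval, because $\beta<1$. We then take the largest $A$ and the smallest $\sigma$.

*Case 1: the orbit of $x$ avoids $\mathcal C$.* By (U), there are $n$ and a compact interval neighbourhood of $x$ on which $f^n$ is regular and $|(f^n)'|\ge8$. Its interior, with $\tau=n$, is a one-element partition as required.

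*Case 2: the orbit of $x$ first meets $\mathcal C$ at time $n\ge0$.* Then $f^n$ is regular on a compact interval neighbourhood $W$ of $x$. On each side $c$ of $f^nx$ covered by $f^nW$, consider the strips

$$\{y:(r+1)^{-m}<|y-c|<r^{-m}\},\qquad r=r_0,r_0+1,\dots$$

For $r_0$ large, the $r$-th strip lies in $f^nW$ and in the set $R$ of Lemma 3 with $\rho=r^{-m}$. Let $P$ be its preimage in $W$, and put $\tau(P)=n+p$, with $p$ from that lemma. These intervals fill a neighbourhood of $x$ in $J$, up to a countable set.

On $W$, the functions $|(f^n)'|^{\pm1}$ and $Nf^j$ for $j\le n$ are bounded. So Lemma 3 and (2) give, with constants independent of $r$,

$$w(P)\lesssim r^{-3},\qquad\tau(P)\lesssim\log r,\qquad|P|\asymp r^{-m-1},\qquad|Nf^j|\lesssim r^m\asymp|P|^{\beta-1}\quad(j\le\tau(P)).$$

The last estimate is (P2). The first gives (P1) if $r_0$ is large. For small $\sigma$ we have $e^{\sigma\tau(P)}\le r$, which gives (P3). ∎

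Define $g=f^{\tau(P)}$ on each $P\in\mathcal P$, and put $\tau_k=\sum_{i<k}\tau\circ g^i$. Thus $g^k=f^{\tau_k}$ off a countable set. Call an open interval $\omega$ a *$k$-interval* if each of $\omega,g\omega,\dots,g^{k-1}\omega$ lies in an element of $\mathcal P$.

## 4. Distortion, short intervals and long intervals

**Lemma 5.** *There is $B>0$ such that, for every $k\ge0$, every $k$-interval $\omega$ and all $x,y\in\omega$,*

$$\left|\log\frac{(g^k)'(x)}{(g^k)'(y)}\right|\le B\,\frac{|g^kx-g^ky|}{|g^k\omega|}\le B.\tag{6}$$

*Proof.* Put $\omega_i=g^i\omega$ and $s_i=|g^ix-g^iy|/|\omega_i|\le1$. For $i<k$, (P2) gives $|Ng|\le A|\omega_i|^{\beta-1}$ on $\omega_i$, and (P1) gives $|\omega_i|\le8^{i-k}|J|$. So the left side of (6) is at most

$$A\sum_{i<k}|\omega_i|^\beta s_i\le B_0\max_{i\le k}s_i,\qquad\text{where }B_0=\frac{A|J|^\beta}{8^\beta-1}.$$

In particular it is at most $B_0$. Apply this bound to the $(k-i)$-interval $\omega_i$. By the mean value theorem, $s_i\le e^{B_0}s_k$. So $B=B_0e^{B_0}$ works. ∎

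By (P3), we can fix $\varepsilon>0$ with $\sum_{|P|<\varepsilon}w(P)\le1/4$. An interval $I$ meets at most two elements of $\mathcal P$ that it does not contain. Therefore

$$|I|<\varepsilon\quad\Longrightarrow\quad\sum_{P\cap I\ne\emptyset}w(P)\le\frac14+\frac28=\frac12.\tag{7}$$

Longer intervals are handled by (H3).

**Lemma 6.** *There is $L\ge1$ such that every sufficiently small open interval $\Delta^*$ with endpoint $c^*$ lies in $\hat J$ and admits a finite family of open intervals $Y$, called targets, with these properties.*

1. *Every interval $I\subset\hat J$ with $|I|\ge\varepsilon$ contains a target.*
2. *For each target $Y$ there is $0\le t=t(Y)\le L$ such that $f^t$ is regular on $Y$ and $f^tY=\Delta^*$. On $Y$ we have $|(f^t)'|\ge1/L$ and $|Nf^j|\le L$ for $j\le t$.*

*Proof.* By (H3), there is a finite set $F\subset\operatorname{int}\hat J$ of preimages of $c^*$ that comes within $\varepsilon/4$ of every point of $\hat J$. For $z\in F$, let $t$ be the first time with $f^tz=c^*$. By (H3), the orbit of $z$ does not meet $\mathcal C$ earlier. So $f^t$ is regular on a compact interval neighbourhood $W_z\subset\hat J$ of $z$ with $|W_z|<\varepsilon/4$.

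Choose $L$ so that the bounds in item 2 hold on all the $W_z$. Each image $f^tW_z\subset\hat J$ is a neighbourhood of $c^*$. If $\Delta^*$ lies in all these images, take as targets its preimages in the $W_z$. An interval $I$ as in item 1 contains $W_z$ for any $z\in F$ within $\varepsilon/4$ of its midpoint. ∎

## 5. The tower

Fix $\Delta^*$ as in Lemma 6, with $|\Delta^*|\le\varepsilon/(2Le^B)$. Let $\xi>0$ be the smallest length of a target.

### 5.1 Construction

We define families $\mathcal A_k$ of disjoint $k$-intervals in $\Delta^*$, starting from $\mathcal A_0=\{\Delta^*\}$. Call $\omega\in\mathcal A_k$ *long* if $|g^k\omega|\ge\varepsilon$, and *short* otherwise. At step $k$, do the following to each $\omega\in\mathcal A_k$.

* **Remove.** If $\omega$ is long, choose a target $Y\subset g^k\omega$. This is possible because $g^k\omega\subset\hat J$. Remove the closure of $Q=(g^k|_\omega)^{-1}Y$ from $\omega$, and put $Q$ in $\mathcal Q$ with $T(Q)=\tau_k|_\omega+t(Y)$.
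* **Cut.** What remains of $\omega$ is one interval if $\omega$ is short, and at most two if it is long. Intersect each with the sets $g^{-k}P$, $P\in\mathcal P$. The nonempty intersections are the *children* of $\omega$.

The children are $(k+1)$-intervals, and together they form $\mathcal A_{k+1}$. Only countably many points are lost at each step. On $Q$ we have $f^T=f^{t(Y)}\circ g^k$, so **(a)** holds.

### 5.2 The tail

Give $\omega\in\mathcal A_k$ the weight $w_k(\omega)=\sup_\omega1/|(g^k)'|$, and put

$$M_k=\sum_{\omega\in\mathcal A_k}|\omega|,\qquad Z_k=\sum_{\omega\in\mathcal A_k}w_k(\omega).$$

Then $Z_0=1$, and $M_k\le|J|Z_k$ by the mean value theorem. A child of $\omega$ lying in $g^{-k}P$ has weight at most $w_k(\omega)w(P)$.

If $\omega$ is short, its children have total weight at most $\frac12w_k(\omega)$, by (7).

If $\omega$ is long, its children have total weight at most $2Sw_k(\omega)$, by (P3). By (6), the interval removed from $\omega$ satisfies $|Q|\ge\xi e^{-B}w_k(\omega)$. So the children have total weight at most $H|Q|$, where $H=2Se^B/\xi$.

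The intervals removed at step $k$ have total length $M_k-M_{k+1}$. Summing over $\omega$ gives

$$\boxed{\,Z_{k+1}\le\tfrac12Z_k+H\,(M_k-M_{k+1}).\,}\tag{8}$$

Put $\Phi_k=Z_k+HM_k$, so that $\Phi_k\le(1+H|J|)Z_k$. By (8),

$$\Phi_{k+1}\le\Phi_k-\tfrac12Z_k\le q\,\Phi_k,\qquad\text{where }q=1-\frac1{2(1+H|J|)}<1.$$

Hence $M_k\le q^k\Phi_0/H$. In particular, $\mathcal Q$ is a partition of $\Delta^*$ mod 0.

It remains to convert steps of $g$ into iterates of $f$. The points with a given $g$-itinerary $P_0,\dots,P_{k-1}$ form an interval of length at most $|J|\prod_iw(P_i)$. Summing over itineraries and using (P3), we get

$$\int_Je^{\sigma\tau_k}\,dx\le|J|\,S^k.$$

Almost every point of $\Delta^*$ outside $\bigcup\mathcal A_k$ was removed before step $k$, and so has $T\le\tau_k+L$. By Markov's inequality, for all $k$ and $n$,

$$|\{T>n\}|\le M_k+|\{\tau_k>n-L\}|\le\frac{\Phi_0}{H}\,q^k+|J|\,S^ke^{-\sigma(n-L)}.$$

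Choose $\eta>0$ with $\max(S,1)^\eta\le e^{\sigma/2}$, and take $k=\lfloor\eta n\rfloor$. Both terms are then exponentially small in $n$. This proves **(c)**.

### 5.3 Distortion and expansion

Let $Q$ be removed from the long interval $\omega\in\mathcal A_k$, with target $Y$, and let $x,y\in Q$. By (6) and Lemma 6,

$$\left|\log\frac{(f^T)'(x)}{(f^T)'(y)}\right|\le\Big(\frac B\varepsilon+L\Big)|g^kx-g^ky|\le\Big(\frac B\varepsilon+L\Big)L\,|f^Tx-f^Ty|.$$

The right side is uniformly bounded, and $|e^u-1|\le e^{|u|}|u|$. This proves **(b)**.

Since $|g^k\omega|\ge\varepsilon$ and $\omega\subset\Delta^*$, the same two results give

$$|(f^T)'|\ge\frac{\varepsilon}{Le^B|\Delta^*|}\ge2\quad\text{on }Q.$$

In particular $T\ge1$.

Finally, let $0\le n\le T$. On $Q$ we can write $f^n=f^j\circ g^i$, where either $i<k$ and $j\le\tau(P)$ for the element $P\supset g^iQ$, or $i=k$ and $j\le t(Y)$. By (6), (P2) and Lemma 6, the oscillation of $\log|(f^n)'|$ on $Q$ is at most $B_1=B+A|J|^\beta+L|J|$. Using this for both $n$ and $T$, we obtain

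$$\frac{|f^nx-f^ny|}{|J|}\le\frac{|f^nx-f^ny|}{|f^nQ|}\le e^{B_1}\frac{|x-y|}{|Q|}\le e^{2B_1}\frac{|f^Tx-f^Ty|}{|\Delta^*|}.$$

This proves **(d)** and completes the proof of Theorem 2, and hence of Theorem 1. ∎

## References

[AGL] J. F. Alves, D. Gama, S. Luzzatto, *Statistical stability of interval maps with critical points and singularities*, arXiv:2302.09890.

[ALV] V. Araújo, S. Luzzatto, M. Viana, *Invariant measures for interval maps with critical points and singularities*, Adv. Math. 221 (2009); arXiv:0805.2099.

[BC] M. Benedicks, L. Carleson, *On iterations of $1-ax^2$ on $(-1,1)$*, Ann. of Math. 122 (1985).

[BLS] H. Bruin, S. Luzzatto, S. van Strien, *Decay of correlations in one-dimensional dynamics*, Ann. Sci. École Norm. Sup. 36 (2003); arXiv:math/0208114.

[BSC] L. A. Bunimovich, Ya. G. Sinai, N. I. Chernov, *Statistical properties of two-dimensional hyperbolic billiards*, Russian Math. Surveys 46 (1991).

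[Ch] N. Chernov, *Decay of correlations and dispersing billiards*, J. Stat. Phys. 94 (1999).

[DHL] K. Díaz-Ordaz, M. P. Holland, S. Luzzatto, *Statistical properties of one-dimensional maps with critical points and singularities*, Stoch. Dyn. 6 (2006); arXiv:0709.1723.

[E] P. Eslami, *Inducing schemes for multi-dimensional piecewise expanding maps*, arXiv:2002.06679.

[LM] S. Luzzatto, I. Melbourne, *Statistical properties and decay of correlations for interval maps with critical points and singularities*, Comm. Math. Phys. 320 (2013); arXiv:1108.5948.

[R] M. Rychlik, *Bounded variation and invariant measures*, Studia Math. 76 (1983).

[Y1] L.-S. Young, *Statistical properties of dynamical systems with some hyperbolicity*, Ann. of Math. 147 (1998).

[Y2] L.-S. Young, *Recurrence times and rates of mixing*, Israel J. Math. 110 (1999).
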